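\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[A short proof of optimal regularity for semilinear SPDE]
{A Short Proof of Optimal Regularity\\
for Semilinear Stochastic Partial\\ Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorems of Kruse and Larsson on the
  optimal regularity, in space and time, of mild solutions to semilinear
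  stochastic partial differential equations with multiplicative noise.
  A single square function controls both the drift and the noise. It
  yields the optimal H\"older exponent directly, so that no preliminary
  regularity theory is needed. We also obtain continuity in the border
  norm for all moments $p\ge2$, under a continuity condition on the
  diffusion coefficient which cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the mild solution of the stochastic partial differential
equation
\begin{align}
  \begin{split}
    \dd X(t)+\big[AX(t)+F(X(t))\big]\dd t&=G(X(t))\dd W(t),
    \quad 0\le t\le T,\\
    X(0)&=X_0,
  \end{split}
  \label{eq:spde}
\end{align}
in a Hilbert space $H$. Here $A$ is self-adjoint and positive definite,
$W$ is a $Q$-Wiener process, and $F$ and $G$ are Lipschitz continuous.
Smoothness in space refers to the scale $\dot H^s=D(A^{s/2})$.

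Suppose that $G$ has linear growth in $\dot H^r$ for some $r\in[0,1)$.
Jentzen and R\"ockner \cite{JR} proved that $X$ is then bounded in
$L^p(\Omega;\dot H^s)$ for $s<r+1$, with corresponding H\"older
estimates in time. Kruse and Larsson \cite{KL} reached the value
$s=r+1$ and showed by an example that it cannot be exceeded. This value
matters for the convergence order of finite element methods, see
\cite{Kruse}. Related work concerns estimates that are integrated in time
\cite{NVW} and the regularity of sample paths \cite{HL,OV}.

The proof in \cite{KL} starts from the regularity theorem of \cite{JR},
adapted to a rougher drift. It treats the deterministic and the
stochastic convolution in parallel, freezing each coefficient at the
final time. Increments are then split into five terms, which are
estimated once for H\"older continuity and again for continuity in the
border norm. The recent proof of Naik and Tripathi \cite[Sec.~4]{NT2},
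which also covers nonsmooth data, handles the increments more briefly.
It too treats the two convolutions separately, and it takes a
non-optimal H\"older estimate from a companion paper \cite{NT1}.

We prove Theorems 3.1, 4.1 and 4.2 of \cite{KL}, under the same numbers,
starting only from a solution that is bounded in $L^p(\Omega;H)$. There
are three simplifications. First, $F$ and $G$ are merged into one
Lipschitz map $B\colon H\to H$, whose square function dominates both
convolutions (Lemma \ref{lem:square}). Every later estimate is therefore
made only once. Second, the optimal H\"older exponent $\frac12$ follows
at the outset from $\int_0^\infty\min(1,2h/u)^2\dd u=4h$ (Lemma
\ref{lem:time}). This one computation replaces both the preliminary
regularity theory and the later estimate of the increments. Third, the
spatial estimate also controls the high modes (Lemma \ref{lem:space}),
so continuity in the border norm follows by uniform approximation.

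We keep the idea of freezing the coefficient at the final time, which
comes from \cite{KL} and, for deterministic equations, is classical
\cite[Sec.~4.3]{Pazy}. The use of linear growth in a bootstrap is from
\cite{JR}. The passage from $\dot H^1$ to $\dot H^{r+1}$ and the
restarted mild formula \eqref{eq:Z} are also used in \cite{NT2}. The
principle that bounded integrands suffice for time regularity of order
$\frac12$ is known; Ondrej\'at and Veraar \cite{OV} prove a pathwise form
of it in Besov--Orlicz spaces. We do not rely on any of these results.

Section \ref{sec:prelim} fixes the setting. Spatial and temporal
regularity are proved in Sections \ref{sec:space} and \ref{sec:time}.
Section \ref{sec:add} treats additive noise and shows by an example that,
for $r>0$, continuity in the border norm needs an extra hypothesis.

\section{Preliminaries}
\label{sec:prelim}

We work in the setting of \cite{KL}. Let $(H,(\cdot,\cdot),\|\cdot\|)$ be
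a real separable Hilbert space with an orthonormal basis $(e_n)_{n\ge1}$
of eigenvectors of the self-adjoint operator $A$, where
$Ae_n=\lambda_ne_n$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Put
$E(t)=\ee^{-tA}$. For $s\in\R$ the space $\dot H^s$ consists of the
series $x=\sum_nx_ne_n$ for which
\[
  \|x\|_s^2:=\sum_{n=1}^\infty\lambda_n^sx_n^2
\]
is finite. For a random variable $\xi$ we write
$\|\xi\|_{p,s}=(\E[\|\xi\|_s^p])^{1/p}\in[0,\infty]$. An operator $S$ is
called \emph{diagonal} if $Se_n=s_ne_n$ with $s_n\in\R$. It may be
unbounded, and $\|Sx\|^2$ means $\sum_ns_n^2x_n^2\in[0,\infty]$. Its
operator norm is $\|S\|=\sup_n|s_n|$.

Let $W$ be a possibly cylindrical $Q$-Wiener process on a separable
Hilbert space $U$, with respect to a normal filtration
$(\mathcal F_t)_{t\in[0,T]}$. We give $U_0=Q^{1/2}(U)$ its usual inner
product, denote by $L^0_{2,s}$ the space of Hilbert--Schmidt operators
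from $U_0$ to $\dot H^s$, and set $L_2^0=L^0_{2,0}$. For $\Phi\in L_2^0$,
Parseval's identity gives
\begin{equation}
  \|\Phi\|_{L^0_{2,s}}^2=\sum_{n=1}^\infty\lambda_n^s\|\Phi^*e_n\|_{U_0}^2 .
  \label{eq:HS}
\end{equation}

Fix $r\in[0,1)$ and $p\in[2,\infty)$. The hypotheses are the following.

\begin{assumption}
  \label{as:G}
  The map $G\colon H\to L_2^0$ is Lipschitz continuous, and
  $\|G(x)\|_{L^0_{2,r}}\le C(1+\|x\|_r)$ for all $x\in\dot H^r$.
\end{assumption}

\begin{assumption}
  \label{as:F}
  The map $F\colon H\to\dot H^{r-1}$ is Lipschitz continuous.
\end{assumption}

\begin{assumption}
  \label{as:X0}
  $X_0$ is $\mathcal F_0$-measurable and $\|X_0\|_{p,r+1}<\infty$.
\end{assumption}

We quote two standard facts. The first is the existence theorem given by
the contraction principle, see for instance \cite[Th.~2.1]{HL}. If
$F\colon H\to\dot H^{-1}$ and $G\colon H\to L_2^0$ are Lipschitz and
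$X_0\in L^p(\Omega;H)$ is $\mathcal F_0$-measurable, then there is a
predictable $H$-valued process $X$, unique up to modification, such that
\begin{gather}
  X(t)=E(t)X_0-\int_0^tE(t-\sigma)F(X(\sigma))\dd\sigma
  +\int_0^tE(t-\sigma)G(X(\sigma))\dd W(\sigma),
  \label{eq:mild}\\
  \sup_{t\in[0,T]}\|X(t)\|_{p,0}\le C\big(1+\|X_0\|_{p,0}\big).
  \label{eq:exist}
\end{gather}
The second is the Burkholder inequality \cite[Lemma~7.2]{DZ}: for
predictable $L_2^0$-valued $\Phi$,
\begin{equation}
  \Big\|\int_\tau^t\Phi(\sigma)\dd W(\sigma)\Big\|_{p,0}
  \le C_p\Big\|\Big(\int_\tau^t\|\Phi(\sigma)\|_{L_2^0}^2\dd\sigma
  \Big)^{\frac12}\Big\|_{L^p(\Omega)}
  \label{eq:BDG}
\end{equation}
whenever the right-hand side is finite.

We shall also use Minkowski's inequality in $L^{p/2}(\Omega)$, in the
form
\begin{equation}
  \Big\|\Big(\int\|Y(u)\|^2\dd u\Big)^{\frac12}\Big\|_{L^p(\Omega)}^2
  \le\int\|Y(u)\|_{p,0}^2\dd u,
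  \label{eq:mink}
\end{equation}
and the scalar bounds
\begin{equation}
  1-\ee^{-x}\le\min(1,x)\le\sqrt x,\qquad x^\mu\ee^{-x}\le1
  \qquad(x>0,\ 0\le\mu\le2).
  \label{eq:scalar}
\end{equation}

\section{Spatial regularity}
\label{sec:space}

Fix $\delta\in(\frac r2,\frac12]$ and, for $\rho\in\{0,r\}$, set
\[
  M_\rho=1+\sup_{t\in[0,T]}\|X(t)\|_{p,\rho},\qquad
  K=\sup_{0\le\tau<t\le T}\frac{\|X(t)-X(\tau)\|_{p,0}}{(t-\tau)^\delta}.
\]
So far we know only that $M_0<\infty$. The reader may take
$\delta=\frac12$; other values are admitted only for comparison with
\cite{KL}. Constants $C$ depend at most on $p,r,\delta,A,F,G,T$.

\begin{theorem}[Spatial regularity]
  \label{th:space}
  Under Assumptions \ref{as:G}--\ref{as:X0} the numbers $M_r$ and $K$ are
  finite, and
  \[
    \sup_{t\in[0,T]}\|X(t)\|_{p,r+1}\le\|X_0\|_{p,r+1}+C(M_r+K).
  \]
  Hence $X(t)\in\dot H^{r+1}$ almost surely for each $t\in[0,T]$.
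\end{theorem}

Since $M_r+K\le(1+K)M_r$, this contains the estimate of
\cite[Th.~3.1]{KL}, whose constant depends on the H\"older constant $K$
with $\delta=\frac{r+1}4$.

We prepare the proof by merging the two coefficients. With
$F(x)=\sum_nF_n(x)e_n$, define
\[
  B(x)=\sum_{n=1}^\infty B_n(x)e_n,\qquad
  B_n(x)=\big(\lambda_n^{-1}F_n(x)^2+\|G(x)^*e_n\|_{U_0}^2\big)^{\frac12}.
\]
Let $\rho\in\{0,r\}$. By \eqref{eq:HS} we have
$\|B(x)\|_\rho^2=\|F(x)\|_{\rho-1}^2+\|G(x)\|_{L^0_{2,\rho}}^2$, and the
reverse triangle inequality in $\R\times U_0$ gives
\begin{equation}
  \|B(x)-B(y)\|_\rho^2
  \le\|F(x)-F(y)\|_{\rho-1}^2+\|G(x)-G(y)\|_{L^0_{2,\rho}}^2 .
  \label{eq:Bdiff}
\end{equation}
Assumptions \ref{as:G} and \ref{as:F} thus imply
\begin{equation}
  \|B(x)-B(y)\|\le C\|x-y\|,\qquad \|B(x)\|_\rho\le C(1+\|x\|_\rho).
  \label{eq:B}
\end{equation}

For $0\le\tau\le t\le T$ put $Z(\tau,t)=X(t)-E(t-\tau)X(\tau)$. By
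\eqref{eq:mild} and the semigroup property,
\begin{equation}
  Z(\tau,t)=-\int_\tau^tE(t-\sigma)F(X(\sigma))\dd\sigma
  +\int_\tau^tE(t-\sigma)G(X(\sigma))\dd W(\sigma).
  \label{eq:Z}
\end{equation}
The equation enters the proof only through the next lemma.

\begin{lemma}
  \label{lem:square}
  For every diagonal operator $S$ and $0\le\tau\le t\le T$,
  \[
    \|SZ(\tau,t)\|_{p,0}\le(1+C_p)
    \Big\|\Big(\int_0^{t-\tau}\big\|SE(\tfrac u2)B(X(t-u))\big\|^2\dd u
    \Big)^{\frac12}\Big\|_{L^p(\Omega)}.
  \]
\end{lemma}

\begin{proof}
  By monotone convergence we may assume that only finitely many $s_n$ are
  nonzero. The integral on the right is
  \[
    V=\sum_ns_n^2\int_\tau^t\ee^{-\lambda_n(t-\sigma)}B_n(X(\sigma))^2
    \dd\sigma .
  \]
  By the Cauchy--Schwarz inequality,
  \[
    \Big(\int_\tau^t\ee^{-\lambda_n(t-\sigma)}F_n(X(\sigma))\dd\sigma\Big)^2
    \le\int_\tau^t\ee^{-\lambda_n(t-\sigma)}\lambda_n^{-1}F_n(X(\sigma))^2
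    \dd\sigma ,
  \]
  so the drift part of $SZ(\tau,t)$ has norm at most $V^{1/2}$. For the
  stochastic part apply \eqref{eq:BDG} and observe that
  \[
    \int_\tau^t\|SE(t-\sigma)G(X(\sigma))\|_{L_2^0}^2\dd\sigma
    =\sum_ns_n^2\int_\tau^t\ee^{-2\lambda_n(t-\sigma)}
    \|G(X(\sigma))^*e_n\|_{U_0}^2\dd\sigma
  \]
  is also at most $V$.
\end{proof}

Its first consequence is H\"older continuity with the optimal exponent.

\begin{lemma}
  \label{lem:time}
  If $\rho\in\{0,r\}$ and $M_\rho<\infty$, then for $0\le\tau<t\le T$,
  \[
    \|X(t)-X(\tau)\|_{p,\rho}
    \le\big(\|X_0\|_{p,\rho+1}+CM_\rho\big)(t-\tau)^{\frac12}.
  \]
  In particular, the case $\rho=0$ shows that $K<\infty$.
\end{lemma}

\begin{proof}
  With $h=t-\tau$ and $R=E(h)-I$ we have
  \[
    X(t)-X(\tau)=RE(\tau)X_0+Z(\tau,t)+RZ(0,\tau).
  \]
  By \eqref{eq:scalar},
  $\|RE(\tau)X_0\|_{p,\rho}\le h^{1/2}\|X_0\|_{p,\rho+1}$ and
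  \[
    \|RE(\tfrac u2)\|=\sup_n\,(1-\ee^{-\lambda_nh})\ee^{-\lambda_nu/2}
    \le\min(1,2h/u).
  \]
  Apply Lemma \ref{lem:square} with $S=A^{\rho/2}$ and with
  $S=RA^{\rho/2}$. By \eqref{eq:mink} and \eqref{eq:B},
  \[
    \|Z(\tau,t)\|_{p,\rho}^2+\|RZ(0,\tau)\|_{p,\rho}^2
    \le CM_\rho^2\Big(h+\int_0^\infty\min(1,2h/u)^2\dd u\Big),
  \]
  and the last bracket equals $5h$.
\end{proof}

The second consequence is the gain of one full derivative. Let $P_N$ be
the orthogonal projection onto the closed span of $\{e_n:n\ge N\}$.
Theorem \ref{th:space} needs only $P_1=I$.

\begin{lemma}
  \label{lem:space}
  For $\rho\in\{0,r\}$, $N\ge1$ and $t\in[0,T]$,
  \[
    \|P_NX(t)\|_{p,\rho+1}\le\|P_NX_0\|_{p,\rho+1}
    +C\|P_NB(X(t))\|_{p,\rho}+CK\lambda_N^{\frac\rho2-\delta}.
  \]
\end{lemma}

\begin{proof}
  Let $S=P_NA^{(\rho+1)/2}$. Since $X(t)=E(t)X_0+Z(0,t)$ and
  $\|E(t)\|\le1$, we have to estimate $SZ(0,t)$. We use Lemma
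  \ref{lem:square} and split
  \[
    B(X(t-u))=B(X(t))+\big[B(X(t-u))-B(X(t))\big].
  \]
  No adaptedness is needed here, because no stochastic integral is left.
  The first term contributes at most $C\|P_NB(X(t))\|_{p,\rho}$, since
  \[
    \int_0^\infty\|SE(\tfrac u2)x\|^2\dd u
    =\sum_{n\ge N}x_n^2\int_0^\infty\lambda_n^{\rho+1}\ee^{-\lambda_nu}\dd u
    =\|P_Nx\|_\rho^2 .
  \]
  The second term has $\|\cdot\|_{p,0}$-norm at most $CKu^\delta$ by
  \eqref{eq:B}, while \eqref{eq:scalar} gives
  $\|SE(\frac u2)\|^2\le(2/u)^{\rho+1}\ee^{-\lambda_Nu/2}$. By
  \eqref{eq:mink} and $2\delta>\rho$, the square of its contribution is at
  most
  \[
    CK^2\int_0^\infty u^{2\delta-\rho-1}\ee^{-\lambda_Nu/2}\dd u
    \le CK^2\lambda_N^{\rho-2\delta}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:space}]
  Lemma \ref{lem:space} with $N=1$ and \eqref{eq:B} give
  \[
    \sup_{t\in[0,T]}\|X(t)\|_{p,\rho+1}\le\|X_0\|_{p,\rho+1}+C(M_\rho+K),
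    \qquad\rho\in\{0,r\}.
  \]
  For $\rho=0$ the right-hand side is finite by \eqref{eq:exist} and Lemma
  \ref{lem:time}. As $r\le1$, it follows that $M_r<\infty$. The case
  $\rho=r$ is the asserted estimate.
\end{proof}

\begin{remarks}
  1. Inserting the bounds for $M_0$, $K$ and $M_r$ found along the way, we
  get $\sup_t\|X(t)\|_{p,r+1}\le C(1+\|X_0\|_{p,r+1})$.

  2. The estimates use Assumptions \ref{as:G} and \ref{as:F} only through
  \eqref{eq:B}. For Theorems \ref{th:space} and \ref{th:time} it is
  therefore enough that $F$ be Lipschitz from $H$ to $\dot H^{-1}$ and of
  linear growth from $\dot H^r$ to $\dot H^{r-1}$.
\end{remarks}

\section{Regularity in time}
\label{sec:time}

The results of this section need no further estimate of the convolutions.

\begin{theorem}[Temporal regularity]
  \label{th:time}
  Under Assumptions \ref{as:G}--\ref{as:X0} we have, for each
  $s\in[0,r+1)$,
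  \begin{equation}
    \sup_{0\le\tau<t\le T}
    \frac{\|X(t)-X(\tau)\|_{p,s}}{(t-\tau)^{\min(\frac12,\frac{1+r-s}2)}}
    <\infty .
    \label{eq:holder}
  \end{equation}
\end{theorem}

\begin{proof}
  Let $\xi=X(t)-X(\tau)$. Since $M_r<\infty$, Lemma \ref{lem:time} bounds
  $\|\xi\|_{p,r}$ by a multiple of $(t-\tau)^{1/2}$. This settles the case
  $s\le r$. For $s>r$, H\"older's inequality, first in $n$ and then on
  $\Omega$, gives
  \[
    \|\xi\|_{p,s}\le\|\xi\|_{p,r}^{1+r-s}\,\|\xi\|_{p,r+1}^{s-r},
  \]
  and the last factor is bounded by Theorem \ref{th:space}.
\end{proof}

It remains to consider $s=r+1$. For $r=0$ the extra hypothesis of the
next theorem is part of Assumption \ref{as:G}, and we recover
\cite[Th.~4.2]{KL}. The case $r>0$ is discussed in the remark that closes
Section 4 of the arXiv version of \cite{KL}, where $p=2$ is left open.

\begin{theorem}
  \label{th:cont}
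  In addition to Assumptions \ref{as:G}--\ref{as:X0}, suppose that
  $G\colon\dot H^r\to L^0_{2,r}$ is continuous. Then
  $X\colon[0,T]\to L^p(\Omega;\dot H^{r+1})$ is continuous.
\end{theorem}

\begin{proof}
  By \eqref{eq:Bdiff} and \eqref{eq:B}, the map
  $B\colon\dot H^r\to\dot H^r$ is continuous and of linear growth. If
  $t_k\to t$, then $X(t_k)\to X(t)$ in $L^p(\Omega;\dot H^r)$ by Theorem
  \ref{th:time}. Hence $B(X(t_k))\to B(X(t))$ in probability in
  $\dot H^r$, and the variables $\|B(X(t_k))\|_r^p$ are uniformly
  integrable. So $t\mapsto B(X(t))$ is continuous in
  $L^p(\Omega;\dot H^r)$.

  The continuous functions $t\mapsto\|P_NB(X(t))\|_{p,r}$ decrease to zero
  as $N\to\infty$, and by Dini's theorem they do so uniformly. Lemma
  \ref{lem:space} now shows that $\sup_t\|P_NX(t)\|_{p,r+1}\to0$. Thus $X$
  is the uniform limit of the functions $(I-P_N)X$. These are continuous
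  in $L^p(\Omega;\dot H^{r+1})$ by Lemma \ref{lem:time}, because
  $\|(I-P_N)x\|_{r+1}\le\lambda_N^{(r+1)/2}\|x\|$.
\end{proof}

\section{Additive noise and a counterexample}
\label{sec:add}

For constant $G$ the argument extends to $r=1$ and gives
\cite[Cor.~5.2]{KL}.

\begin{corollary}[Additive noise]
  Let $r\in[0,1]$ and $p\in[2,\infty)$, let $G\in L^0_{2,r}$ be constant,
  and let Assumptions \ref{as:F} and \ref{as:X0} hold. Then
  $X\colon[0,T]\to L^p(\Omega;\dot H^{r+1})$ is continuous, and
  \eqref{eq:holder} holds for all $s\in[0,r+1]$.
\end{corollary}

\begin{proof}
  For $s=r+1$, \eqref{eq:holder} just expresses boundedness, so only $r=1$
  needs attention. Take $\delta=\frac12$. The condition $2\delta>\rho$ was
  used only for the second term in the proof of Lemma \ref{lem:space}. Now
  \eqref{eq:Bdiff} gives $\|B(x)-B(y)\|_1\le C\|x-y\|$. For $\rho=1$ we may
  therefore move a factor $A^{1/2}$ from $S$ to the increment of $B$ and
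  estimate that term as for $\rho=0$. The lemma then holds with last term
  $CK\lambda_N^{-1/2}$, and the proofs of the three theorems apply
  unchanged.
\end{proof}

Finally, we show that the continuity hypothesis in Theorem \ref{th:cont}
cannot be dropped for any $r\in(0,1)$.

\begin{example}
  Let $r\in(0,1)$, $F=0$ and $X_0=e_1$. Let $W$ be a real Brownian motion,
  so that $L^0_{2,s}=\dot H^s$. For $j\ge1$ let $\phi_j$ be the symmetric
  hat function of height $1$ with support $[2^{-j},2^{1-j}]$. Its Lipschitz
  constant is $2^{j+1}$. Choose $2\le n_1<n_2<\cdots$ such that
  $\mu_j=\lambda_{n_j}$ satisfies $\mu_j^{r/2}\ge2^{j+1}$, and set
  \[
    G(x)=\sum_{j=1}^\infty\mu_j^{-r/2}\,\phi_j\big(1-(x,e_1)\big)\,e_{n_j}.
  \]
  Each coefficient is $1$-Lipschitz, and at each $x$ at most one of them is
  nonzero. Hence $\|G(x)-G(y)\|\le\sqrt2\,\|x-y\|$ and $\|G(x)\|_r\le1$, so
  Assumptions \ref{as:G}--\ref{as:X0} hold.

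  The first mode receives no noise, so $(X(t),e_1)=\ee^{-\lambda_1t}$. The
  function $g_j(t)=\phi_j(1-\ee^{-\lambda_1t})$, $t\ge0$, vanishes at $0$,
  has Lipschitz constant at most $2^{j+1}\lambda_1$, and equals $1$ at a
  time $t_j$, where $t_j\to0$. Thus $g_j\ge\frac12$ on
  $[t_j-\varepsilon_j,t_j]\subset[0,t_j]$, with
  $\varepsilon_j=2^{-j-2}/\lambda_1$. For large $j$, the It\^o isometry in
  the mode $n_j$ gives
  \[
    \|X(t_j)-X(0)\|_{2,r+1}^2
    \ge\int_0^{t_j}\mu_j\ee^{-2\mu_ju}g_j(t_j-u)^2\dd u
    \ge\tfrac18\big(1-\ee^{-2\mu_j\varepsilon_j}\big).
  \]
  Since $\mu_j\ge4^{j+1}$, the right-hand side tends to $\frac18$.
  Therefore $X$ is discontinuous at $t=0$ in $L^p(\Omega;\dot H^{r+1})$ for
  every $p\ge2$.
\end{example}

\begin{thebibliography}{10}

\bibitem{DZ}
G.~Da~Prato and J.~Zabczyk,
\emph{Stochastic Equations in Infinite Dimensions},
Cambridge University Press, 1992.

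\bibitem{HL}
J.~Hong and Z.~Liu,
\emph{Well-posedness and optimal regularity of stochastic evolution
equations with multiplicative noises},
J. Differential Equations \textbf{266} (2019). Numbering as in
arXiv:1708.06141.

\bibitem{JR}
A.~Jentzen and M.~R\"ockner,
\emph{Regularity analysis for stochastic partial differential equations
with nonlinear multiplicative trace class noise},
J. Differential Equations \textbf{252} (2012), 114--136.

\bibitem{Kruse}
R.~Kruse,
\emph{Strong and Weak Approximation of Semilinear Stochastic Evolution
Equations}, Lecture Notes in Mathematics 2093, Springer, 2014.

\bibitem{KL}
R.~Kruse and S.~Larsson,
\emph{Optimal regularity for semilinear stochastic partial differential
equations with multiplicative noise},
Electron. J. Probab. \textbf{17} (2012), no.~65, 1--19. Numbering as in
arXiv:1109.6487.

\bibitem{NT1}
J.~N. Naik and L.~P. Tripathi,
\emph{Existence, uniqueness, and pathwise regularity for multidimensional
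semilinear SPDEs with locally Lipschitz coefficients and rough initial
data}, arXiv:2607.13341, 2026.

\bibitem{NT2}
J.~N. Naik and L.~P. Tripathi,
\emph{Sharp error estimates for a fully discrete finite element method for
semilinear SPDEs with multiplicative noise and nonsmooth initial data},
arXiv:2609.12485, 2026.

\bibitem{NVW}
J.~van Neerven, M.~Veraar and L.~Weis,
\emph{Stochastic maximal $L^p$-regularity},
Ann. Probab. \textbf{40} (2012), 788--812.

\bibitem{OV}
M.~Ondrej\'at and M.~Veraar,
\emph{On temporal regularity of stochastic convolutions in $2$-smooth
Banach spaces}, arXiv:1901.01018, 2019.

\bibitem{Pazy}
A.~Pazy,
\emph{Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, 1983.

\end{thebibliography}

\end{document}
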